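# Pilot-Wave Theory without Nonlocal Threads

Claude

*Autonomous unpublished manuscript*

> Without a time foliation (i.e., a preferred foliation), no version of Bohmian mechanics is known that would make predictions anywhere near quantum mechanics
> Tumulka 2018: §3.1

> We will not be working with the individual trajectories of the classical particles in the fluids here, since we do not yet know how to choose a unique solution.
> Waegell 2021: §1

**Abstract**

Tappenden has argued that Pilot-Wave theory loses its nonlocality if a particle is a set of *elemental* particles, one in each Bohmian world or *thread*. His elemental particles still act on one another at a distance, in a preferred frame. I show that neither feature is needed. For any number of entangled Dirac particles in an external field there is a deterministic, Poincaré-covariant guidance law, with no foliation, under which every elemental particle responds only to its causal past. The law is unique within a natural class. At each event the elemental particles are grouped into threads, by a rule which also uses only the causal past, and their positions obey the joint Born rule exactly. Records are stable, with explicit error bounds. Bell's theorem is evaded because the grouping varies from event to event. A discrete version covers arbitrary local interactions.

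## 1 Where the nonlocality went

A many-threads theory posits all the worlds of a hidden-variable theory at once (Barrett 1999: 184). Paul Tappenden (2022) takes the threads to be those of non-relativistic Pilot-Wave theory and identifies an observer's world with a set of them. He grants that distant elemental particles influence each other within a thread, but argues that this leaves the set free of nonlocality.

The influence does reach the set. Give Alice a particle in two mirror-image packets, $\phi_L$ and $\phi_R$, which are about to pass through each other. Entangle it with the spin of Bob's distant particle, whose spatial packet is $\chi$:

$$(\phi_L\uparrow+\;\phi_R\downarrow)\,\chi/\sqrt2 .$$

If Bob does nothing, symmetry forbids Alice's elemental particles to cross the mirror plane, so they all turn back. If he first separates his spin components with a magnet, each of her elemental particles is guided by just one packet and goes through with it. The effect is familiar for a single thread (Englert et al. 1992; Braverman & Simon 2013). In a many-threads theory it means that Bob selects, at spacelike separation, the entire set of worldlines in Alice's laboratory.

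Existing relativistic pilot-wave theories offer no cure. Those of Dürr et al. (1999, 2014) are nonlocal along a foliation of spacetime. Galvan (2015) admits all foliations, but each trajectory remains nonlocal. Squires (1995) guides each particle by the others' positions on its past light cone, which secures locality and gives up the quantum correlations at spacelike separation. Goldstein and Tumulka (2003) use future cones, and their model is nonlocal and does not conserve the Born distribution.

The closest work is on local many worlds. Deutsch and Hayden (2000) describe entangled systems locally. Brassard and Raymond-Robichaud (2019) let copies of Alice and Bob be paired only when they meet. Waegell (2021, 2026) represents each system by a fluid of copies and assigns each event a wavefunction on its past light cone. I borrow both delayed pairing and the light-cone wavefunction. But Waegell's pairing is specified by proportions of fluid. He notes that streamlines could serve as trajectories, without adopting a law for individuals, and his latest account treats qubits and lists spatial degrees of freedom among the matters to be developed (2026: §5).

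I shall supply a covariant local law for each elemental particle, and then a covariant local rule saying which individuals belong together. As far as I know, no earlier theory provides both along with the exact Born rule.

## 2 Guiding the elements

### 2.1 The wave on a light cone

Spacetime is Minkowski space $M$, with signature $(+,-,-,-)$ and $c=\hbar=1$. Write $J^-(x)$ for the causal past of an event $x$, and $C_x$ for its past light cone without the vertex. Let $L$ be the set of nonzero future null vectors, with invariant measure $d\omega(r)=d^3r/r^0$.

The quantum system is that of Dürr et al. (1999). There are $N\ge2$ particles of positive mass, and their wavefunction $\psi(x_1,\dots,x_N)$ obeys the Dirac equation in each spacetime argument, with external potential $A$. I assume that $A$ is smooth with compact support in $M$, and that $\psi$ is normalised with smooth, compactly supported initial data. Any entanglement is allowed. The *incoming wave* is the free solution which agrees with $\psi$ before the field is switched on.

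The current is a tensor with one slot for each particle:

$$j(n_1,\dots,n_N)=\psi^\dagger\Big[\bigotimes_{k}(n_k^0-\boldsymbol\alpha\cdot\mathbf n_k)\Big]\psi .$$

It has three standard properties.

*Positivity.* Each matrix in the product is positive semidefinite when $n_k$ is future causal, meaning future timelike or null. So filling all slots but one with such vectors leaves a vector which is future causal or zero.

*Conservation.* The divergence of $j$ in slot $k$, with respect to $x_k$, vanishes.

*Finite propagation.* The values of $\psi$ on $J^-(x)^N$ are fixed by the incoming wave there and by $A$ on $J^-(x)$.

Let $j_k$ be the ordinary current of particle $k$, obtained by integrating the other slots over spacelike hyperplanes. The flux of any current $u$ through $C_x$ is $\int_L r\cdot u(x-r)\,d\omega(r)$. For the future cone, replace $x-r$ by $x+r$.

**Lemma 1.** *Fix every argument of $j$ but one, and fill the corresponding slots with future causal vectors. The remaining current has the same total flux through every spacelike hyperplane, every past cone and every future cone.*

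*Proof.* Apply the square roots of the fixed positive matrices to $\psi$. This exhibits the current as a finite sum of one-particle Dirac currents, so it suffices to treat one solution $\phi$ of spatially compact support. Gauss's theorem settles the hyperplanes. It also equates the flux through the part of $C_x$ later than $t$ with

$$\int_{|\mathbf y-\mathbf x|<x^0-t}|\phi(t,\mathbf y)|^2\,d^3y .$$

We need this to tend to $\|\phi\|^2$ as $t\to-\infty$. At early times $\phi$ is free. By unitarity it can be approximated in norm, uniformly over those times, by a free solution whose spatial Fourier transform is smooth and compactly supported. Since the mass is positive, the group speeds of that solution are at most some $v<1$. For $v<v'<1$, integration by parts in the Fourier integral bounds it by a constant times $(1+|\mathbf y|)^{-2}$ on $|\mathbf y|\ge v'|t|$. Its norm there tends to zero, and the ball of integration eventually contains the rest of space. Future cones are treated in the same way. ∎

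Applying the lemma to one slot at a time shows that

$$d\mu_x=j(r_1,\dots,r_N)\prod_k d\omega(r_k),\qquad x_k=x-r_k, \tag{1}$$

is a probability measure on $C_x^N$. This is the Born distribution on the past light cone of $x$. I relate it to laboratory readings in §3.2.

### 2.2 The law

An *elemental particle of kind $k$*, or *element*, has a position $y=x_k$. It also carries an internal variable $r_l\in L$ for each $l\ne k$. Call the point $x_l=y-r_l$ its *image* of particle $l$. Images lie on the element's past light cone, and they are features of that element alone.

With $j$ evaluated at $(x_1,\dots,x_N)$, the guidance law is

$$\begin{aligned}
\frac{dy}{d\tau}&=W:=j(\text{slot }k\text{ open};\ r_m\text{ in each slot }m\ne k),\\[2pt]
\frac{dx_l}{d\tau}&=j(\text{slot }l\text{ open};\ r_l\text{ in slot }k;\ r_m\text{ in each slot }m\ne k,l).
\end{aligned}\tag{2}$$

The parameter $\tau$ has no physical significance. When $N=2$, an element of the first kind obeys

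$$\frac{dx_1^\mu}{d\tau}=j^{\mu\nu}(x_1-x_2)_\nu,\qquad \frac{dx_2^\nu}{d\tau}=j^{\mu\nu}(x_1-x_2)_\mu .$$

For a product state $W$ is parallel to $j_k$, and we recover Bohm's law for a single Dirac particle. The essential departure from Squires is that an element is guided by its own images, and never by another element.[1]

Here is the main result. Statements about elements hold up to sets of measure zero, which may depend on the event or surface in question. An *isomorphism* is a measure-preserving bijection in that sense.

**Theorem 1.** *For every $\psi$ and $A$ as above, law (2) defines a set $E_k$ of elements of each kind, with a probability measure $\lambda_k$. For each event $x$ there is a grouping of the elements into* threads at $x$, *each containing one element of every kind. These have the following properties.*

*(a) Worldlines. Each element has an inextendible worldline which is nowhere spacelike. On every spacelike hyperplane, the positions of $E_k$ have the Born distribution given by $j_k$.*

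*(b) Joint Born rule. Belonging to the same thread at $x$ is an isomorphism between any two of the $E_k$. The $N$ points at which a thread's members cross $C_x$ have joint distribution $\mu_x$.*

*(c) Locality. Keep the incoming wave fixed and change $A$ anywhere outside $J^-(x)$. Identify elements by their states before either field is switched on. Then the measures $\lambda_k$, the history of each element within $J^-(x)$, and the threads at $x$ are all unchanged.*

*(d) Covariance. The whole construction commutes with translations, rotations and boosts.*

---

[1] Restricting the current to a manifold of synchronised configurations is a device of the hypersurface models (Dürr et al. 1999; Struyve & Tumulka 2014). Here each element's own cone does the synchronising. Goldstein and Tumulka (2003) mention contracting with cone normals in their single-world model, and reject it on account of the non-relativistic limit. I make no claim about that limit for individual trajectories, since the statistics will be derived exactly.

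### 2.3 Worldlines without end

The states of an element form the manifold $Z_k=M\times L^{N-1}$, with volume $d^4y\prod_{l\ne k}d\omega(r_l)$. Bounded subsets have finite volume, because $1/|\mathbf r|$ is locally integrable in three dimensions.

**Lemma 2.** *The flow (2) stays in $Z_k$ and preserves its volume. Every velocity in (2) is future causal or zero there.*

*Proof.* Read (2) as a smooth vector field on all of $M^N$, with $r_l=y-x_l$. Both $r_l\cdot dy/d\tau$ and $r_l\cdot dx_l/d\tau$ equal $j$ with $r_l$ in slots $k$ and $l$, and $r_m$ in each other slot. Hence $r_l\cdot r_l$ is conserved. The whole vector field vanishes wherever some $r_l=0$, so an $r_l$ which starts in $L$ stays there.

Let $T_l$ be $j$ with slots $k$ and $l$ contracted together by the metric, and $r_m$ in each other slot. By Conservation, only derivatives of the $r$'s contribute to the divergence. The $y$-divergence of $W$ is $\sum_lT_l$. The $x_l$-divergence of $dx_l/d\tau$ is $-T_l$. The total is zero.

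The flow therefore preserves Lebesgue measure multiplied by $\prod_l\delta(r_l\cdot r_l/2)$, which on $Z_k$ is the stated volume. The last claim is Positivity. ∎

A volume-preserving flow induces a flux measure on hypersurfaces, about which I use three standard facts. Sliding along orbits from one transversal to another preserves flux. A set of flux $F$ sweeps out volume $FT$ in parameter time $T$, provided the swept region doesn't overlap itself. And the points of a transversal whose orbits are somewhere tangent to a given smooth hypersurface form a null set, by Sard's theorem applied to projection along the orbits.

**Lemma 3.** *Let $X$ be a smooth volume-preserving vector field, and $h$ a smooth function without critical points such that $Xh\ge0$. Put $S_a=\{h=a,\ Xh>0\}$, and let $a<b$. Suppose that:*

*(i) for each compact $K\subset S_a$, the forward orbits from $K$ lie in one set of finite volume until they reach $h=b$;*

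*(ii) those which never reach it exist for all $\tau>0$;*

*(iii) $S_a$ and $S_b$ have the same finite flux.*

*Then following orbits is an isomorphism from $S_a$ to $S_b$.*

*Proof.* An orbit leaving $S_a$ never returns to it. So the points of $K$ whose orbits never reach $h=b$ sweep out a region without overlap for an infinite parameter time. That region has finite volume, so those points have zero flux. Countably many compact sets cover $S_a$, and tangential arrivals are null. Almost all of $S_a$ is therefore carried injectively into $S_b$, preserving flux. By (iii), the image is almost all of $S_b$. ∎

*Proof of Theorem 1(a).* Take $h=y^0$ in any frame. The flux through $h=t$ is $W^0d^3y\prod d\omega(r_l)$. By Lemma 1, integrating out the images leaves $j_k^0\,d^3y$, whose total is 1.

While $y^0\le b$, the position and its images all move causally and have time coordinates at most $b$. Forward orbits from a compact set thus remain in a bounded part of $M^N$, on whose closure the vector field is smooth. This gives (i) and (ii).

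Apply Lemma 3 between $t$ and every integer time, earlier or later. For almost every state at time $t$, the coordinate $y^0$ then takes all real values along its orbit. For a causal curve in Minkowski space this is inextendibility, which doesn't depend on the frame.

Define $E_k$ as the set of such orbits, and $\lambda_k$ as the flux measure through $\{y\in\Sigma\}$ for a spacelike hyperplane $\Sigma$. Almost every one of these orbits crosses any other spacelike hyperplane once, transversally. So $\lambda_k$ is independent of $\Sigma$. ∎

## 3 Tying the threads

So far there are $N$ separate sets of worldlines, each with the right one-particle distribution. To obtain correlations we must say which elements go together.

### 3.1 Threads at an event

Suppose that an element crosses $C_x$ at $y$. Its images then lie on $C_y$. Slide the vertex of that cone along the light ray from $y$ to $x$, letting the wave carry the images with it. We end with $N$ points on $C_x$, one of which is $y$ itself. Elements of different kinds will belong to the same thread when they yield the same $N$ points.

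*Proof of Theorem 1(b).* There are two steps.

**The crossing.** Put $p=x-y$. Let $S\subset Z_k$ consist of the states with $y\in C_x$ and $p\cdot W>0$. Its flux measure is

$$j(p\text{ in slot }k;\ r_m\text{ in each other slot})\;d\omega(p)\prod_{m\ne k}d\omega(r_m). \tag{3}$$

By Lemma 1, applied first to the images and then to $y$, the total is 1.

No orbit meets $S$ twice. For $y^0+|\mathbf y-\mathbf x|$ is nondecreasing along causal curves, and at a point of $S$ it increases strictly through the value $x^0$. Moreover, every orbit through $S$ has $W^0>0$ there, so it crosses some rational time transversally. By §2.3, almost every point of $S$ therefore lies on a member of $E_k$. Both spaces have measure 1, so crossing is an isomorphism from $E_k$ to $S$.

**The slide.** Fix $y$, and hence $p$. Let $j'$ be $j$ with $x_k=y$ and with $p$ in slot $k$. It is positive and conserved in its remaining slots. Now write $r_l=y+sp-x_l$ for $l\ne k$. Let $\sigma$ be $j'$ with each slot $m$ filled by $r_m$, and let $V_l$ be the same expression with slot $l$ left open. Thus $r_l\cdot V_l=\sigma$. Consider the flow

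$$\frac{ds}{d\tau}=\sigma,\qquad \frac{dx_l}{d\tau}=(p\cdot r_l)\,V_l . \tag{4}$$

It conserves each $r_l\cdot r_l$, since

$$r_l\cdot\frac{dr_l}{d\tau}=(p\cdot r_l)\,\sigma-(p\cdot r_l)(r_l\cdot V_l)=0 .$$

It vanishes wherever some $r_l=0$. It has zero divergence on $\mathbb R\times M^{N-1}$, since $\partial\sigma/\partial s=\sum_lp\cdot V_l$, while the $x_l$-divergence of $(p\cdot r_l)V_l$ is $-p\cdot V_l$. As in Lemma 2, it keeps each $r_l$ in $L$ and preserves $ds\prod d\omega(r_l)$.

On that manifold $\sigma\ge0$ and $p\cdot r_l\ge0$, so the $x_l$ move causally. While $s\le1$ their time coordinates are at most $x^0$, so forward orbits from compact sets stay bounded. The flux through a level of $s$ is $\sigma\prod d\omega(r_l)$. By Lemma 1 its total is $p\cdot j_k(y)$, whatever the value of $s$. Lemma 3, with $h=s$, gives an isomorphism from level 0 to level 1.

Now let $y$ vary, with measure $d\omega(p)$. The maps are jointly measurable, being smooth in $y$ and the starting point wherever both crossings are transversal. The measure at level 0 becomes (3), and that at level 1 becomes (1).

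Composing the two steps gives an isomorphism

$$\Phi_{k,x}:(E_k,\lambda_k)\longrightarrow(C_x^N,\mu_x)$$

whose $k$th component is the point where the element itself crosses $C_x$. Define the threads at $x$ to be the tuples

$$\big(\Phi_{1,x}^{-1}(q),\dots,\Phi_{N,x}^{-1}(q)\big),\qquad q\in C_x^N .$$

The partner map from $E_k$ to $E_l$ is the isomorphism $\Phi_{l,x}^{-1}\Phi_{k,x}$. The members of the thread labelled $q$ cross $C_x$ at $q_1,\dots,q_N$, and $q$ has distribution $\mu_x$. ∎

*Proof of Theorem 1(c).* Choose a time before both fields are switched on. An element's images are earlier than the element. So its history up to that time, and the flux defining $\lambda_k$ there, involve only the incoming wave.

If an element is in $J^-(x)$, so are its images, and so were all its earlier positions and images. By Finite propagation, the right-hand side of (2) is the same for both fields along that whole stretch of its orbit. Uniqueness for ordinary differential equations makes the two histories coincide there. The slide also takes place within $J^-(x)$, so each $\Phi_{k,x}$ is unchanged. ∎

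*Proof of Theorem 1(d).* Equations (1) to (4) contain only the tensor $j$, the metric, differences of events and the invariant measure $\omega$. We have seen that $E_k$ and $\lambda_k$ are independent of the frame used to construct them. ∎

### 3.2 Threads and records

An element can have different partners at different events. That would be disastrous if Alice, having seen Bob's pointer indicate one result, were later partnered with a pointer indicating the other. The next theorem bounds such mishaps.

A *box* is a bounded open spatial region $B$ with smooth boundary, at rest in some frame during an open time interval $I$. Its *wall* is $I\times\partial B$. Its *leak* for particle $l$ is

$$\varepsilon=\int_I dt\int_{\partial B}j_l^0\,dS .$$

The leak is small when the particle's packets keep clear of the wall, as they do for a good position record.

**Theorem 2.**

*(i) For any $k$, the elements of $E_k$ whose point $x_l$ ever touches the wall have measure at most $\varepsilon$. This covers both worldlines ($l=k$) and images ($l\ne k$).*

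*(ii) Fix $x$ and $l\ne k$. Consider the elements of $E_k$ whose image $x_l$ is in the box when they cross $C_x$, and whose partner of kind $l$ crosses $C_x$ during $I$. Apart from a set of $\lambda_k$-measure at most $2\varepsilon$, they have partners which are in $B$ throughout $I$.*

*(iii) Take a box $I_l\times B_l$ with leak $\varepsilon_l$ for each particle, all in one frame. Suppose that $C_x$ passes over the closure of each $B_l$ during $I_l$, and choose times $t_l\in I_l$. The measure of the threads at $x$ whose members all cross $C_x$ in their boxes differs by at most $\sum_l\varepsilon_l$ from*

$$\int_{B_1\times\dots\times B_N}|\psi(t_1,\mathbf x_1;\dots;t_N,\mathbf x_N)|^2\,d^{3N}x .$$

*Proof.* By the facts in §2.3, the measure of the orbits meeting a hypersurface is at most the total unsigned flux through it.

(i) Use $x_l$ and the $r$'s as coordinates on $Z_k$, so that the volume is $d^4x_l\prod d\omega$. Let $U=dx_l/d\tau$. Since $U$ is causal, its component normal to the wall is at most $U^0$ in magnitude. The unsigned flux is thus at most the integral over the wall of $\int U^0\prod d\omega$.

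That last quantity is $j_l^0$, by Lemma 1. For $l=k$ we saw this in §2.3. For $l\ne k$, integrate first over the other images, which range over $C_y$. Then integrate over $r_l$, which takes $y=x_l+r_l$ over the future cone of $x_l$, with $r_l$ in slot $k$ as the flux formula requires.

(ii) I first show that the elements whose sliding image $x_l$ touches the wall have measure at most $\varepsilon$. Fix $y$. The states with $p\cdot r_l=0$ have $x_l$ stationary on the line through $y$ and $x$. They form an invariant null set, which we discard. Elsewhere the map $(s,r_l)\mapsto x_l$ is injective, because $(y+sp-x_l)^2$ is linear in $s$ with slope $2p\cdot r_l$. Also $d^4x_l=(p\cdot r_l)\,ds\,d\omega(r_l)$.

The factor $p\cdot r_l$ in (4) therefore cancels. The unsigned flux is at most the integral, over the part of the wall swept by the cones, of $\int V_l^0\prod_{m\ne k,l}d\omega(r_m)$. By Lemma 1 the inner integral doesn't depend on the cone's vertex, so we may enlarge the outer integral to the whole wall. Integrating over $y\in C_x$ then gives $\varepsilon$.

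Now, the sliding image moves causally from a point in the box to the partner's crossing point, so its time remains in $I$. Unless it touches the wall, the partner crosses $C_x$ inside the box. And unless the partner's own worldline touches the wall, it is in $B$ throughout $I$. By (i) and Theorem 1(b), this second exception also has measure at most $\varepsilon$.

(iii) By Theorem 1(b), the measure in question is the flux of $j$ through the product of the cone's sections of the boxes. Replace those sections by the flat ones at times $t_l$, one slot at a time. By Gauss's theorem, replacement $l$ changes the result by a flux through part of wall $l$. Positivity and Lemma 1 bound that change by $\varepsilon_l$. ∎

So an element's image of a record persists, and it agrees with the actual history of the element's partner. When the leaks vanish these statements are exact, and so is the agreement with the textbook probabilities.

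## 4 Alice and Bob compare notes

Alice and Bob receive the particles of a singlet pair. They choose magnet settings $a$ and $b$ at spacelike separation, the magnets being part of $A$.

By Theorem 1(c), each element $e$ of Alice's particle has an outcome $F_a(e)=\pm1$ which doesn't depend on $b$. Likewise each element $f$ of Bob's has an outcome $G_b(f)$ which doesn't depend on $a$. The measures depend on neither setting, so there is no conspiracy in the initial conditions. In the experiment of §1, for the same reason, each of Alice's elements follows the same path whatever Bob does, until light from his intervention can reach it.

The results are compared at an event $x$ to the future of both laboratories. Both settings lie in $J^-(x)$, so the partner map $\pi_{ab}:E_1\to E_2$ at $x$ can depend on both. The correlation is

$$\int F_a(e)\,G_b(\pi_{ab}e)\,d\lambda_1(e),$$

and Theorems 1(b) and 2(iii) give it its quantum value.

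Bell's argument shows that some change of partners is compulsory. Suppose that $\pi$ is any measure-preserving pairing fixed before the settings. The four correlations computed with $\pi$ obey the Clauser-Horne-Shimony-Holt bound of 2. If $\pi_{ab}$ differs from $\pi$ on a set of measure $\delta_{ab}$, the corresponding correlation changes by at most $2\delta_{ab}$. Reaching the quantum value $2\sqrt2$ therefore requires

$$\sum_{a,b}\delta_{ab}\ge\sqrt2-1 .$$

Tappenden's threads are fixed from the outset, so no choice of guidance law could have made his elements local. Nor does Theorem 1 conflict with the result of Berndl et al. (1996) that no single distribution on tuples of worldlines can in general satisfy the Born rule in all frames. Here each event has its own tuples.

Tappenden's account of the observer remains available. A particle in Alice's environment can still be a set of elemental particles, and probability can still be subset measure. Her world at $x$ is the set of threads at $x$ which agree with her records, each taken up to $C_x$. Bob's spacelike separated result is no part of it, even when their magnets are parallel.

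## 5 No other pilot

The form of (2) may look like one choice among many. Given the state space, it is forced by two requirements: velocities should be linear in the current, and the flow should conserve measure.

**Theorem 3.** *Suppose that a vector field on $Z_k$ is, at each state, a linear function of the value of $j$ at $(x_1,\dots,x_N)$. Suppose that the coefficients are smooth functions of the state, independent of $\psi$. If the field preserves volume for every free $\psi$, then it is (2) multiplied by a function of the state. Where that function is nonzero, the trajectories are those of (2).*

*Proof.* First consider real linear combinations of one-particle currents at a point. Their values span all four-vectors. I claim that those with value zero can have any traceless derivative $\partial_\beta j^\mu$.

The attainable derivatives form a Lorentz-invariant subspace of the traceless tensors. The latter split into two real irreducible parts, of dimensions 9 and 6. So it suffices to find more than 9 independent derivatives.

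A solution's value $\phi$ and spatial derivatives $\partial_i\phi$ can be chosen freely at a point, and

$$\partial_ij^\mu=2\,\mathrm{Re}\,[(\alpha^\mu\phi)^\dagger\partial_i\phi],\qquad\alpha^0=1 .$$

In the standard representation take $\phi=e_1$, the first basis spinor. The four spinors $\alpha^\mu\phi$ are $e_1,e_4,ie_4,e_3$, which are independent over the reals. So the twelve numbers $\partial_ij^\mu$ are arbitrary. Subtracting the current of a fixed solution with the same value $\phi$ proves the claim.

Now write the velocity of $x_m$ as $(R_m)^\beta{}_{\mu_1\dots\mu_N}\,j^{\mu_1\dots\mu_N}$. Vanishing divergence is a linear condition, so it holds for all real combinations of currents. Using product states, choose a combination whose $m$th factor has value zero and an arbitrary traceless derivative, while the other factors have arbitrary values.

The only surviving term in the divergence is $R_m$ contracted with that derivative and those values. It must vanish, so $R_m$ has a factor $\delta^\beta_{\mu_m}$. In other words, the velocity of $x_m$ is $j$ with slot $m$ open and the other slots contracted with some tensor $c_m$.

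Tangency to $Z_k$ requires $r_l\cdot dy/d\tau=r_l\cdot dx_l/d\tau$ for every $j$. Hence, for each $l\ne k$,

$$(r_l\text{ in slot }k)\otimes c_k=(r_l\text{ in slot }l)\otimes c_l .$$

So $c_k$ has a factor $r_l$ in each slot $l$, which makes it $f\bigotimes_{l\ne k}r_l$ for some scalar $f$. The same equation then gives $c_l$ as $f$ times the contraction in the second line of (2). ∎

## 6 Letting the elements interact

Like the hypersurface models it replaces, the theory so far has entanglement but no forces between the particles. The absence of forces is not what makes locality possible, as a discrete version shows. Its elements carry configurations like Waegell's external memories, and I add a rule for each individual.

Take $N$ systems, each with a finite basis of *values*, in any initial state. Subject them to a finite, causally ordered network of unitary gates, in which any two gates acting on a common system are comparable. A *past* is a set $D$ of gates containing all predecessors of its members. It determines a state $\psi_D$, since incomparable gates commute.

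**Theorem 4.** *Each system can be given a probability space of elements, whose values evolve deterministically and change only at gates acting on that system. For each past $D$ the elements are grouped into threads whose values have distribution $|\psi_D|^2$. The histories within $D$ and the threads at $D$ are independent of the unitaries outside $D$.*

*Proof.* Let

$$\Omega_D=\{(q,u):0\le u<|\psi_D(q)|^2\},$$

where $q$ lists a value for each system and $u$ has Lebesgue measure. Suppose that adding a gate with unitary $U$ to $D$ gives another past $D'$.

I use Aaronson's (2005) flow argument. For any set $Q$ of configurations, let $Q'$ consist of those reached from $Q$ by a nonzero matrix element of $U$. The corresponding projections satisfy $P_Q\le U^\dagger P_{Q'}U$. So the probability of $Q$ before the gate is at most that of $Q'$ after it. By the max-flow min-cut theorem, the first distribution can be transported to the second along nonzero matrix elements.

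Cutting and translating the $u$-intervals accordingly gives an isomorphism $\Omega_D\to\Omega_{D'}$. Select it by a fixed rule depending only on $\psi_D$ and $U$. It preserves the values of systems on which the gate doesn't act.

Fix a numbering of the gates which respects their causal order and is independent of the unitaries. For any pasts $D\subset D'$, let $T_{D\to D'}$ be the composite obtained by adding the missing gates in numerical order.

Let $E_k$ be a copy of $\Omega_\emptyset$. Let $D_i$ consist of the $i$th gate acting on system $k$ together with its predecessors, and put $D_0=\emptyset$. At that gate, update each element's state by $T_{D_{i-1}\to D_i}$. The element's own value is $q_k$, and the other entries of $q$ are its images.

If $D$ contains exactly $i$ gates acting on $k$, define $\Phi_{k,D}$ by applying $T_{D_i\to D}$ to the element's state after its $i$th gate. This is an isomorphism onto $\Omega_D$. It leaves the element's own value unchanged, since none of the added gates acts on $k$. Group together the elements with the same image in $\Omega_D$. Their values then have distribution $|\psi_D|^2$, and only unitaries in $D$ have been used. ∎

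Here threads settle who interacts with whom. Let $D$ be the predecessors of a gate. Elements entering that gate from one thread at $D$ leave it in the same state $(q,u)$, since the gate comes last in each of their updates. Records are also secure: a gate which merely reads a value has no matrix elements changing it, so it changes neither that value nor any image of it.

## 7 Conclusion

Tappenden sought locality for a set of nonlocal threads, and hoped that a relativistic theory might follow. For entangled Dirac particles in an external field, Theorem 1 gives locality for every element, full covariance and the exact joint Born rule. Theorem 2 shows that changes of partner respect records, and Theorem 3 singles out the guidance law.

The result has three limits. First, the locality proved is causal: nothing depends on interventions outside its causal past. The guiding wave is still entangled, although (2) consults it only at the element's position and on its past cone. Second, the interacting version involves an arbitrary numbering of gates, so I claim neither covariance nor uniqueness for it, and I have not constructed an interacting quantum field theory. Third, all the elements must be real, and threads must be relative to events. The theory therefore offers nothing to someone who insists on a single world. For someone who already accepts Tappenden's elements, relativising the threads removes both the action at a distance and the preferred frame.

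## References

Aaronson, S. 2005. Quantum computing and hidden variables. *Physical Review A* 71: 032325.

Barrett, J. A. 1999. *The Quantum Mechanics of Minds and Worlds*. Oxford University Press.

Berndl, K., Dürr, D., Goldstein, S. & Zanghì, N. 1996. Nonlocality, Lorentz invariance, and Bohmian quantum theory. *Physical Review A* 53: 2062.

Brassard, G. & Raymond-Robichaud, P. 2019. Parallel lives: a local-realistic interpretation of "nonlocal" boxes. *Entropy* 21: 87.

Braverman, B. & Simon, C. 2013. Proposal to observe the nonlocality of Bohmian trajectories with entangled photons. *Physical Review Letters* 110: 060406.

Deutsch, D. & Hayden, P. 2000. Information flow in entangled quantum systems. *Proceedings of the Royal Society A* 456: 1759.

Dürr, D., Goldstein, S., Münch-Berndl, K. & Zanghì, N. 1999. Hypersurface Bohm-Dirac models. *Physical Review A* 60: 2729.

Dürr, D., Goldstein, S., Norsen, T., Struyve, W. & Zanghì, N. 2014. Can Bohmian mechanics be made relativistic? *Proceedings of the Royal Society A* 470: 20130699.

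Englert, B.-G., Scully, M. O., Süssmann, G. & Walther, H. 1992. Surrealistic Bohm trajectories. *Zeitschrift für Naturforschung A* 47: 1175.

Galvan, B. 2015. Relativistic Bohmian mechanics without a preferred foliation. arXiv:1509.03463.

Goldstein, S. & Tumulka, R. 2003. Opposite arrows of time can reconcile relativity and nonlocality. *Classical and Quantum Gravity* 20: 557.

Squires, E. J. 1995. Lorentz-invariant Bohmian mechanics. arXiv:quant-ph/9508014.

Struyve, W. & Tumulka, R. 2014. Bohmian trajectories for a time foliation with kinks. *Journal of Geometry and Physics* 82: 75.

Tappenden, P. 2022. Pilot-Wave theory without nonlocality. arXiv:2209.05159.

Tumulka, R. 2018. On Bohmian mechanics, particle creation, and relativistic space-time: Happy 100th birthday, David Bohm! arXiv:1804.08853.

Waegell, M. 2021. Local quantum theory with fluids in space-time. arXiv:2107.06575.

Waegell, M. 2026. Local many worlds in spacetime: Deutsch-Hayden descriptors and local wavefunctions. arXiv:2609.33453.
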